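\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{Stationary generalized Fokker-Planck equation: Exact solutions for arbitrary potentials and classification of noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{We solve the stationary generalized Fokker-Planck equation for an overdamped particle in an arbitrary potential. The driving is either an additive noise from a three-parameter family of exponentially tempered Cauchy noises, or Cauchy noise with an arbitrary multiplicative term. In both cases we obtain the density in closed form and a necessary and sufficient condition for its existence. For additive noise and polynomial potentials the density is a ratio of Gamma functions or a rational function. These solutions share a property with the Boltzmann distribution: perturbations of the force in disjoint regions act multiplicatively on the density. We prove that, among all additive L\'{e}vy noises that can be confined by a quadratic potential, this property holds exactly for Gaussian noise, Poisson noise with one-sided exponential pulses, Cauchy noise, and the tempered family.}
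\maketitle

\section{Introduction}
\label{Intro}

The Boltzmann distribution is the oldest and most useful exact result on Brownian motion in a force field. An overdamped particle driven by Gaussian white noise of intensity $D$ has a stationary density proportional to $e^{-U(x)/D}$, whatever the confining potential $U(x)$. When the noise contains jumps, the ordinary Fokker-Planck equation is replaced by a nonlocal one and this formula is lost.

Denisov, Horsthemke and H\"{a}nggi \cite{DHH} derived that nonlocal equation, the generalized Fokker-Planck equation, for an arbitrary L\'{e}vy noise. They solved it for additive noise in linear and quadratic potentials, and for multiplicative stable noise in one potential tailored to the multiplicative term. For arbitrary potentials, a stationary solution has long been known for Poisson noise with one-sided exponential pulses \cite{HR,VdB}. For jumps of both signs, the exact solutions known to us concern particular forces. They include Cauchy noise in even power potentials \cite{C02,C04,DS}, Cauchy noise on a circle with finitely many harmonics in the force \cite{TP}, and exponential pulses with a piecewise linear force \cite{BS}. More complicated wells have been studied numerically \cite{CCD}, and the inverse problem of finding the force from the density is treated in Ref.~\cite{EK}. Exact results on residence times are reviewed in Ref.~\cite{GDVS}.

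We pursue two goals. The first is to remove the restriction on the potential. We do so for a family of tempered Cauchy noises, which we call hyperbolic, and for multiplicative Cauchy noise. The hyperbolic family has Gaussian, one-sided exponential and Cauchy noise as limits. The second goal is to find all noises whose stationary states have the multiplicative structure of the Boltzmann distribution. We prove, with no regularity assumption on the L\'{e}vy measure, that these are precisely the hyperbolic noises and their three limits.

Several ingredients come from earlier work. Our method for the singular integral equation goes back to Carleman \cite{Carl}, and we use it through the exponential representation of Herglotz functions \cite{AD}. The closest result is the formula for the stationary density of obliquely reflected Brownian motion in a planar domain \cite{HLS,BCMR}. Since the Cauchy process is the boundary trace of planar Brownian motion \cite{Spi}, our formula for pure Cauchy noise is the half-plane counterpart of that result. In this case our additions are the uniqueness among all probability measures and the existence criterion for the Fokker-Planck equation. The hyperbolic noises are known as the noises that produce Meixner distributions in a quadratic potential \cite{Gri,JY}. Their solution in an arbitrary potential and the classification are, as far as we know, new.

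Section \ref{sec:Leq} expresses the stationary equation through the probability current. The exact solutions are derived in Sect.~\ref{sec:Sol} and evaluated for special cases in Sect.~\ref{sec:Spe}. The classification is proved in Sect.~\ref{sec:Cla}, and Sect.~\ref{sec:Concl} contains our conclusions.

\section{Overdamped Langevin equation and probability current}
\label{sec:Leq}

We consider the Ito equation
\begin{equation}
\dot x(t)=f(x(t))+g(x(t))\,\xi(t),
\label{Lang}
\end{equation}
where $f=-U'$ is a locally bounded Borel function and $\xi$ is the derivative of a L\'{e}vy process $\eta(t)$. As in Ref.~\cite{DHH}, we write $\phi_k=\ln\langle e^{-ik\eta(1)}\rangle$. We take $g=1$ except in Sects.~\ref{sec:Cauchy} and \ref{sec:Tail}. Integrals without limits extend over the real line.

Let $\nu$ be the L\'{e}vy measure of $\eta$, and define its signed tail by
\begin{equation}
N(y)=\begin{cases}\nu((y,\infty)),&y>0,\\-\nu((-\infty,y)),&y<0.\end{cases}
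\end{equation}
An integration by parts in the L\'{e}vy-Khintchine formula \cite{Sato} brings the generator of $\eta$ to the form $\mathcal Lu(x)=\langle K,u'(x+\cdot)\rangle$. Here $K$ is the distribution
\begin{align}
\langle K,v\rangle={}&m\,v(0)+D\,v'(0)\nonumber\\
&+\int dy\,N(y)\,[v(y)-v(0)\mathbf 1_{|y|<1}],
\label{K}
\end{align}
$D\ge0$ is the intensity of the Gaussian component, and $m$ is a drift, which can be absorbed into $f$.

A \emph{stationary solution} of the generalized Fokker-Planck equation is a probability measure $\mu$ such that $\int(fu'+\mathcal Lu)\,d\mu=0$ for all $u\in C_c^\infty(\mathbb R)$. For Lipschitz $f$, every invariant law of equation (\ref{Lang}) is such a solution, by Ito's formula. The definition says that the probability current
\begin{equation}
J=f\mu+K*\mu
\label{J}
\end{equation}
is constant as a distribution. The convolution is well defined, because $K$ is the sum of a compactly supported distribution and a bounded function that vanishes at infinity.

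The constant is zero whenever
\begin{equation}
xf(x)\le C(1+x^2),
\label{growth}
\end{equation}
a condition that restricts only outward forces. To see this, take a smooth $v\ge0$ of unit integral supported in $(1,2)$, and test (\ref{J}) against $v(x/R)/R$. As $R\to\infty$, the contribution of $K*\mu$ tends to zero by the decomposition of $K$ just mentioned. The contribution of $f\mu$ is at most a constant times $\mu([R,2R])$. Hence $J\le0$. The test function $v(-x/R)/R$ gives $J\ge0$.

\section{Exact solutions for an arbitrary potential}
\label{sec:Sol}

\subsection{Boundary value problem}
\label{sec:BVP}

A Herglotz function is analytic in the upper half-plane and has nonnegative imaginary part there. Such functions are exactly those of the form \cite{AD,KK}
\begin{equation}
G(\zeta)=A+B\zeta+\frac1\pi\int\sigma(dw)\Big[\frac1{w-\zeta}-\frac w{1+w^2}\Big],
\label{Nev}
\end{equation}
where $A$ is real, $B\ge0$, and $\sigma$ is a positive measure with $\int\sigma(dw)/(1+w^2)<\infty$. One has $B=\lim_{s\to\infty}|G(is)|/s$, and $\sigma=\mathrm{Im}\,G(w+i0)$ as a distribution.

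Let $\Omega$ be $\mathbb R$ or $(0,\infty)$, and let $h$ be a real, locally bounded Borel function on $\Omega$. We seek all Herglotz functions $G\not\equiv0$ that satisfy
\begin{equation}
G(w+i0)=[h(w)+i]\,\sigma\quad\text{on }\Omega
\label{BVP}
\end{equation}
as distributions. If $\Omega=(0,\infty)$, we also require $G$ to be analytic and positive on the negative axis. Put $\vartheta=\arccot h\in(0,\pi)$ on $\Omega$ and $\vartheta=0$ elsewhere, and define
\begin{equation}
E(\zeta)=\exp\Big\{\frac1\pi\int dw\,\vartheta(w)\Big[\frac1{w-\zeta}-\frac w{1+w^2}\Big]\Big\}.
\label{E}
\end{equation}
The argument of $E$ is the Poisson integral of $\vartheta$, so $E$ is a Herglotz function. If $\Omega=(0,\infty)$, it is analytic and positive on the negative axis.

We first verify that $E$ satisfies (\ref{BVP}). On a compact interval $I\subset\Omega$ we have $\delta\le\vartheta\le\pi-\delta$ for some $\delta\in(0,\pi/2)$. Let $E_1$ be given by (\ref{E}) with $\vartheta$ replaced by $\pi/2$ outside $I$. Then $E/E_1$ is analytic and positive across the interior of $I$, and $(-iE_1)^{\pi/(\pi-2\delta)}$ has nonnegative real part. An analytic function with nonnegative real part in the disc belongs to $H^p$ for every $p<1$ \cite{Dur}. Therefore $E_1$, transplanted to the disc, belongs to $H^1$. It follows that $E(w+is)$ converges in $L^1_{\rm loc}(\Omega)$ as $s\downarrow0$ to a function with argument $\vartheta$. Thus (\ref{BVP}) holds, and on $\Omega$ the measure of $E$ has the density
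\begin{equation}
Q(w)=|E(w+i0)|\sin\vartheta(w).
\label{Q}
\end{equation}
Almost everywhere, $\ln|E(w+i0)|$ is the principal value of the exponent in (\ref{E}).

Now let $G$ be any solution, and let $\psi\in C_c^\infty(\Omega)$ equal one on an open interval. The difference between $G$ and the Poisson integral of $\psi\,(h+i)\sigma$ is harmonic and has zero distributional boundary value on that interval. By the reflection principle it tends to zero there pointwise. Fatou's theorem then shows that the pointwise boundary value of $G$ is $(h+i)\sigma_{\rm ac}$ almost everywhere on $\Omega$, where $\sigma_{\rm ac}$ is the density of the absolutely continuous part of $\sigma$. Boundary values of a nonzero Herglotz function are nonzero almost everywhere. Hence the bounded harmonic functions $\arg G$ and $\arg E$ have the same boundary values, and they coincide. Consequently, \emph{the solutions of (\ref{BVP}) are exactly the positive multiples of $E$.}

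\subsection{Hyperbolic noise}
\label{sec:Hyp}

For $\gamma>0$ and $|a|<b$ we define the hyperbolic noise by
\begin{equation}
K=\mathrm{PV}\,N,\qquad N(y)=\frac{\gamma b}\pi\,\frac{e^{ay}}{\sinh by},
\label{Nhyp}
\end{equation}
where PV denotes the principal value. The function $1/N$ is a positive multiple of $e^{(b-a)y}-e^{-(b+a)y}$ and is increasing, so $-N'$ is a L\'{e}vy density. It behaves like the Cauchy density $\gamma/(\pi y^2)$ for small jumps. For large positive and negative jumps it decays exponentially, at the independent rates $b-a$ and $b+a$. The Fourier transform of (\ref{Nhyp}) gives
\begin{equation}
\phi_k=-\gamma k\tanh\frac{\pi(k+ia)}{2b}.
\label{phihyp}
\end{equation}

Given a finite measure $\mu$, let $\sigma$ be the image of the measure $2b\,e^{(b-a)y}\mu(dy)$ under $y\mapsto e^{2by}$, and put
\begin{equation}
G(\zeta)=\frac1\pi\int_0^\infty\frac{\sigma(dw)}{w-\zeta}.
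\label{G}
\end{equation}
The integral converges because $|a|<b$. For small $s>0$,
\begin{equation*}
e^{(b+a)x}G(e^{2b(x+is)})=-\frac b\pi\int\frac{e^{a(x-y)-ibs}\,\mu(dy)}{\sinh b(x-y+is)},
\end{equation*}
and the Sokhotski-Plemelj formula yields
\begin{equation}
e^{(b+a)x}\,G(e^{2bx}+i0)=i\mu-\gamma^{-1}K*\mu .
\label{Plem}
\end{equation}
The condition $J=0$ is therefore the problem (\ref{BVP}) with $\Omega=(0,\infty)$ and $h(e^{2bx})=f(x)/\gamma$. So $G$ must be a multiple of $E$, and $\mu$ must have a density proportional to $e^{(b+a)x}Q(e^{2bx})$.

To evaluate this density we write $\vartheta(e^{2by})=\pi/2-\chi(y)$, with
\begin{equation}
\chi(y)=\arctan[f(y)/\gamma].
\end{equation}
Replacing $w/(1+w^2)$ by $1/(1+w)$ in (\ref{E}) changes only a constant factor. After the substitution $w=e^{2by}$, the kernel at $\zeta=e^{2bx}$ becomes $-b[\coth b(x-y)+\tanh by]\,dy$. The principal value integral of the bracket equals $2x$, and we obtain
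\begin{align}
P_{\rm st}(x)={}&\frac{e^{ax}}{Z\sqrt{f^2(x)+\gamma^2}}\,\exp\Big\{\frac b\pi\,\mathrm{PV}\!\int dy\,\chi(y)\nonumber\\
&\times[\coth b(x-y)+\tanh by]\Big\},
\label{Phyp}
\end{align}
where $Z$ is a normalization constant.

It remains to decide when a solution exists. For any positive measure $\mu$, Tonelli's theorem applied to (\ref{G}) gives
\begin{equation}
\int dx\,e^{(b+a)x}G(-e^{2bx})=\mu(\mathbb R)\,\frac b\pi\int dy\,\frac{e^{ay}}{\cosh by}.
\label{mass}
\end{equation}
On the negative axis the above calculation of $E$ applies with $\tanh$ in place of $\coth$. Since $\chi$ is bounded and $\tanh by-\sgn y$ is integrable,
\begin{equation*}
\ln\big[e^{(b+a)x}E(-e^{2bx})\big]=ax+\frac{2b}\pi\int_0^xdy\,\chi(y)+O(1).
\end{equation*}
A solution can therefore exist only if
\begin{equation}
\int dx\,\exp\Big\{ax+\frac{2b}\pi\int_0^xdy\,\arctan\frac{f(y)}\gamma\Big\}<\infty .
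\label{exist}
\end{equation}

Conversely, assume (\ref{exist}). A Herglotz function that is analytic and positive on the negative axis is a nonnegative constant plus the Stieltjes transform of a positive measure on $[0,\infty)$ \cite{KK}. Hence
\begin{equation*}
E(\zeta)=A_0-\frac{B_0}\zeta+\frac1\pi\int_0^\infty dw\,\frac{Q(w)}{w-\zeta},\qquad A_0,B_0\ge0.
\end{equation*}
All three terms are nonnegative at $\zeta=-e^{2bx}$. Condition (\ref{exist}) forces $A_0=B_0=0$ and, by (\ref{mass}), makes $e^{(b+a)x}Q(e^{2bx})$ integrable. Thus $E$ has the form (\ref{G}) with a finite measure $\mu$, and (\ref{Plem}) shows that its current vanishes.

We have proved the following result. \emph{For hyperbolic noise and any locally bounded Borel force, a stationary solution with zero current exists if and only if (\ref{exist}) holds. It is unique and has the density (\ref{Phyp}). Under condition (\ref{growth}) there is no other stationary solution.}

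\subsection{Multiplicative Cauchy noise}
\label{sec:Cauchy}

Next let $\phi_k=-\gamma|k|$, so that $N(y)=\gamma/(\pi y)$. Let $g>0$ be a Borel function with $g$ and $1/g$ locally bounded. No growth condition is imposed on $f$ or $g$. The stationary equation of Ref.~\cite{DHH} reads $\int(fu'+g\mathcal Lu)\,d\mu=0$ in weak form. These integrals converge absolutely for all test functions precisely when $\sigma=g\mu$ satisfies $\int\sigma(dx)/(1+x^2)<\infty$, and we include this in the definition of a solution.

Let $G$ be given by (\ref{Nev}) with this $\sigma$ and $B=0$. The operator $\mathcal L/\gamma$ is the normal derivative of the Poisson extension. By the Cauchy-Riemann equations, $\mathcal L\sigma=\gamma\,\partial_x\mathrm{Re}\,G(x+i0)$. The stationary equation therefore states that $f\mu-\gamma\,\mathrm{Re}\,G(x+i0)$ is constant, and this constant can be made zero by the choice of $A$. We arrive at (\ref{BVP}) with $\Omega=\mathbb R$ and $h=f/(\gamma g)$. Thus $\mu$ has a density proportional to $Q/g$, that is,
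\begin{align}
P_{\rm st}(x)={}&\frac1{Z\sqrt{f^2(x)+\gamma^2g^2(x)}}\,\exp\Big\{\frac1\pi\,\mathrm{PV}\!\int dy\nonumber\\
&\times\Big[\frac1{x-y}+\frac y{1+y^2}\Big]\arctan\frac{f(y)}{\gamma g(y)}\Big\}.
\label{PCau}
\end{align}

Conversely, if $Q/g$ is integrable, it yields a solution exactly when the coefficient $B$ of $E$ vanishes. The choice $\vartheta=\pi\mathbf 1_{w<0}$ in (\ref{E}) gives the function $\zeta$. Dividing $E$ by it, we find
\begin{equation*}
\ln\frac{|E(is)|}s=-\frac1\pi\int dy\,\theta(y)\Big[\frac{|y|}{1+y^2}-\frac{|y|}{s^2+y^2}\Big],
\end{equation*}
where $\theta(y)=\arccot[h(y)\sgn y]>0$. By monotone convergence, $B=0$ is equivalent to
\begin{equation}
\int\frac{dy}{1+|y|}\,\arccot\frac{f(y)\sgn y}{\gamma g(y)}=\infty .
\label{existC}
\end{equation}
\emph{A stationary solution for multiplicative Cauchy noise therefore exists if and only if (\ref{existC}) holds and (\ref{PCau}) is normalizable. It is unique and has the density (\ref{PCau}).} Condition (\ref{existC}) holds in particular whenever the force points inward at large distances.

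\section{Special cases of the exact solutions}
\label{sec:Spe}

\subsection{Gaussian and Poisson white noises}
\label{sec:GP}

For $a=0$ and $b\to0$, the exponent (\ref{phihyp}) tends to that of Cauchy noise. For $a=0$, $\gamma=2bD/\pi$ and $b\to\infty$, it tends to $-Dk^2$. In the latter limit the integrand in (\ref{exist}) becomes the Boltzmann factor $e^{-[U(x)-U(0)]/D}$.

A third limit is $b\to\infty$ with $b-a=r$ and $2b\gamma/\pi=\lambda$ fixed. It gives $\phi_k=\lambda[r/(r+ik)-1]$, which describes Poisson white noise with positive exponential pulses. We recall its known solution \cite{HR,VdB} in the form needed later, for a Lipschitz force that points inward at large distances.

Here $K=N=\lambda e^{-ry}\mathbf 1_{y>0}$, and $J=0$ reads $f\mu=-\Phi\,dx$ with $\Phi=N*\mu$. To the right of $x_*=\inf\mathrm{supp}\,\mu$ we have $\Phi>0$, so $f<0$ almost everywhere there and $x_*$ is finite. Since $1/|f|$ is not integrable on either side of a zero of $f$, the force has no zero in $(x_*,\infty)$ and $\mu$ has no atom at $x_*$. The relation $\Phi'=\lambda\mu-r\Phi$ gives $(\ln\Phi)'=\lambda/|f|-r$, and $\Phi(x_*)=0$ then requires $f(x_*)=0$. Thus $x_*$ is the largest zero of $f$, and
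\begin{equation}
P_{\rm st}(x)=\frac{\mathbf 1_{x>x_*}}{Z|f(x)|}\exp\Big\{-rx+\lambda\int^x\frac{dy}{|f(y)|}\Big\}.
\label{PPoi}
\end{equation}

\subsection{Tailored potential}
\label{sec:Tail}

For Cauchy noise, the tailored potential of Ref.~\cite{DHH} has $f=-cxg(x)$ with $c>0$. Then $E$ is proportional to $-1/(\zeta+i\gamma/c)$, and $P_{\rm st}(x)\propto1/[g(x)(\gamma^2+c^2x^2)]$. This agrees with the solution found there. Formula (\ref{PCau}) removes the need for any relation between $f$ and $g$.

\subsection{Polynomial potentials}

Let $f$ be a polynomial of degree $2n+1$ with negative leading coefficient. The argument of $f(x)+i\gamma$ increases by $\pi$ along the real line. Hence $f+i\gamma$ has $n+1$ zeros $z_j$ in the upper half-plane and $n$ zeros $w_l$ in the lower one, counted with multiplicity.

For additive Cauchy noise, consider the rational function $[f(\zeta)+i\gamma]/\prod_j(\zeta-z_j)(\zeta-\bar z_j)$. It is analytic in the upper half-plane, vanishes at infinity, and has positive imaginary part on the real line. It therefore solves (\ref{BVP}), and
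\begin{equation}
P_{\rm st}(x)\propto\prod_j|x-z_j|^{-2}.
\label{polyC}
\end{equation}
This is the analogue on the line of the product formula of Ref.~\cite{TP}. For $f=-x^3$ and $\gamma=1$ it gives the known density $1/[\pi(x^4-x^2+1)]$ \cite{C02}.

For hyperbolic noise, put $\beta=b/\pi$ and denote the expression in braces in (\ref{Phyp}) by $T[\chi]$. It is linear in $\chi$. Factorizing $f+i\gamma$, we find
\begin{equation*}
\chi=\sum_j\chi_{z_j}-\sum_l\chi_{\bar w_l},\qquad \chi_z(x)=-\arctan\frac{x-\mathrm{Re}\,z}{\mathrm{Im}\,z}.
\end{equation*}
The function $\chi_z$ belongs to a quadratic potential centered at $\mathrm{Re}\,z$ with stiffness $\kappa=\gamma/\mathrm{Im}\,z$. By Ref.~\cite{DHH}, the centered stationary law in that potential has the characteristic function $\exp(\kappa^{-1}\int_0^kdu\,\phi_u/u)$. For $a=0$ this equals $[\cosh(k/2\beta)]^{-2\beta\,\mathrm{Im}\,z}$, so the stationary density is the Meixner density proportional to $|\Gamma(i\beta(x-z))|^2$ \cite{Gri}. Comparison with (\ref{Phyp}) gives
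\begin{equation*}
e^{T[\chi_z]}\propto|x-z|\,|\Gamma(i\beta(x-z))|^2 .
\end{equation*}
Since $T$ does not depend on $a$, we obtain for all $|a|<b$
\begin{equation}
P_{\rm st}(x)\propto e^{ax}\,\frac{\prod_j|\Gamma(i\beta(x-z_j))|^2}{\prod_l|\Gamma(1+i\beta(x-\bar w_l))|^2}.
\label{polyH}
\end{equation}
This covers all asymmetric and multiwell confining polynomial potentials. For the quartic potential, $f=-x^3$ with $\gamma=1$, it becomes
\begin{equation}
P_{\rm st}(x)\propto e^{ax}\,\frac{\prod_\pm\big|\Gamma\big(\beta/2+i\beta(x\pm\sqrt3/2)\big)\big|^2}{|\Gamma(1+\beta+i\beta x)|^2}.
\end{equation}

\section{Noises with the Boltzmann property}
\label{sec:Cla}

We now consider an arbitrary additive noise satisfying
\begin{equation}
\int_{|y|>1}\nu(dy)\ln|y|<\infty .
\label{logmom}
\end{equation}
This is necessary and sufficient for a stationary state in a quadratic potential \cite{Sato}. We call a force \emph{admissible} if it is $-\kappa x$, with $\kappa>0$, plus a bounded Lipschitz function. The solution of (\ref{Lang}) then stays within a bounded distance of an Ornstein-Uhlenbeck process, so an invariant law exists by the Krylov-Bogoliubov argument. Its current is zero by Sect.~\ref{sec:Leq}.

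We say that the noise has the \emph{Boltzmann property} if two conditions hold. First, every admissible force $f$ has a unique invariant law, with a density $P_f$. Second, for every admissible $f$ and all bounded Lipschitz functions $p,q$ with $pq\equiv0$, there is a constant $c>0$ such that
\begin{equation}
P_{f+p+q}\,P_f=c\,P_{f+p}\,P_{f+q}\quad\text{almost everywhere}.
\label{BP}
\end{equation}
In words, changing the force in one region multiplies the density by a factor that, apart from normalization, does not depend on the force elsewhere.

At every point the unordered pairs $\{f+p+q,f\}$ and $\{f+p,f+q\}$ coincide. Therefore (\ref{BP}) holds for the Boltzmann distribution, for (\ref{Phyp}), and for (\ref{PCau}) with $g=1$. It also holds for (\ref{PPoi}), where both sides vanish to the left of the largest zero of the four forces.

The rest of this section shows that no other noise has the property. If $\nu=0$, the existence of a density requires $D>0$ and the noise is Gaussian. We therefore assume that the Boltzmann property holds and that $\nu\ne0$. Let $\ell_+,\ell_-\in[0,\infty]$ be the suprema of the sizes of positive and negative jumps. Thus $N>0$ on $(0,\ell_+)$, $N<0$ on $(-\ell_-,0)$, and $N=0$ beyond these intervals. The property is unaffected by a reflection or by a change of drift, so we take $\ell_+>0$ and $m=0$.

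\subsection{Weak-noise limit}
\label{sec:Weak}

We test (\ref{BP}) on potentials made of two parabolas. At weak noise the particle rests near the minima and leaves them by single jumps, as in the theory of metastability of Ref.~\cite{IP}. We prove the version needed here, since $\nu$ is arbitrary.

The process $\eta(\varepsilon t)$ with a force $F$ has the same invariant laws as $\eta(t)$ with the force $F/\varepsilon$, so it also has the Boltzmann property. For $y<0$ and $z\ge-1$ we put $F^\varepsilon_{y,z}(x)=\omega(x)-x$, where
\begin{equation}
\omega(x)=\begin{cases}y,&x\le-\varepsilon,\\-1,&x=0,\\z,&x\ge\varepsilon,\end{cases}
\end{equation}
and $\omega$ is linear on $[-\varepsilon,0]$ and on $[0,\varepsilon]$. Let $P^\varepsilon_{y,z}$ be the invariant density for this force and the process $\eta(\varepsilon t)$. A change of $y$ affects the force only for $x<0$, and a change of $z$ only for $x>0$. Hence
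\begin{equation}
P^\varepsilon_{y',z}\,P^\varepsilon_{y,-1}=c_\varepsilon\,P^\varepsilon_{y,z}\,P^\varepsilon_{y',-1}.
\label{BPeps}
\end{equation}

\subsubsection{Weak convergence}

Fix $y\in(-\ell_+,0)$, let $\varepsilon\to0$ and $z_\varepsilon\to z$, and abbreviate $P_\varepsilon=P^\varepsilon_{y,z_\varepsilon}$ and $F_\varepsilon=F^\varepsilon_{y,z_\varepsilon}$. The limiting force $F$ is $y-x$ for $x<0$ and $z-x$ for $x>0$. The stationary coordinate is the sum of a uniformly bounded term and $\int_{-\infty}^0e^s\,d\eta(\varepsilon s)$. The latter has the characteristic function $\exp(\varepsilon\int_0^kdu\,\phi_u/u)$, which tends to one. The laws $P_\varepsilon$ are therefore tight, and we pass to a subsequence with weak limit $\mu$.

The zero-current condition is
\begin{equation}
F_\varepsilon P_\varepsilon=-\varepsilon K*P_\varepsilon .
\label{Jeps}
\end{equation}
Its right-hand side tends to zero as a distribution. So $\mu$ has no mass on any open interval where $F_\varepsilon$ stays away from zero. It is carried by $\{y,0,z^+\}$, where $z^+=\max(z,0)$, and off this set
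\begin{equation}
P_\varepsilon/\varepsilon\to-\Phi/F,\qquad\Phi=N*\mu,
\label{limit}
\end{equation}
as distributions. We need three facts about $\mu$.

(i) If $z<0$, then $\mu=\delta_y$, because $F_\varepsilon$ stays away from zero near the origin.

(ii) If $z>0$ and $\ell_-=0$, then $\mu(\{y\})=0$. Indeed, the limit in (\ref{limit}) is nonnegative, so $\Phi\le0$ on $(0,z)$. On the other hand $\Phi(x)\ge\mu(\{y\})N(x-y)$, and $N(x-y)>0$ for small $x>0$.

(iii) If $z>0$ and $N$ is continuous at $-y$ and $-z$, then $\mu(\{0\})=0$ and
\begin{equation}
\mu(\{y\})N(-y)+\mu(\{z\})N(-z)=0.
\label{balance}
\end{equation}
Indeed, $\Phi\ge0$ on $(y,0)$ and $\Phi\le0$ on $(0,z)$, whereas an atom at the origin would make $\Phi$ jump upward there. So there is no such atom, $\Phi$ is continuous at the origin, and $\Phi(0)=0$.

To pass to the limit in the products (\ref{BPeps}) we need strong convergence in (\ref{limit}). We establish it in two situations.

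\subsubsection{Strong convergence outside the wells}
\label{sec:Out}

Suppose that $z_\varepsilon=z\ne0$ is fixed and $\mu(\{0\})=0$. We show that (\ref{limit}) holds in $L^1_{\rm loc}$ on $(z^+,\infty)$. The mirror argument applies on $(-\infty,y)$.

Fix $T>0$ and $0<\delta<\min(|y|,|z|)$, and let $\varepsilon<\delta/2$. Split $\eta$ into its jumps of modulus greater than $\delta$, which have total rate $\Lambda$, and an independent remainder $\tilde\eta$. Run the stationary process on $[0,T]$. For each atom $u$ of $\mu$ put
\begin{equation*}
V(t)=[x(0)-u]e^{-t}+\int_0^te^{s-t}\,d\tilde\eta(\varepsilon s),
\end{equation*}
and let $A_u$ be the event that $|V|<\delta/2$ throughout $[0,T]$. These events are disjoint. The law $\pi^\varepsilon_u$ of $V(T)$ restricted to $A_u$ converges weakly to $\mu(\{u\})\delta_0$.

Suppose that $A_u$ occurs and that there is exactly one large jump in $[0,T]$, of size $\Delta$, at time $T-t$. Suppose also that
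\begin{equation*}
Y=z+(u+\Delta-z)e^{-t}>z^++\delta,
\end{equation*}
which by itself implies $\Delta>\delta$. Before the jump the path lies where the force is $u-x$, and after the jump it lies where the force is $z-x$. Hence $x(T)=Y+V(T)$. By independence,
\begin{equation}
P_\varepsilon/\varepsilon\ge e^{-\varepsilon\Lambda T}\sum_uR_u*\pi^\varepsilon_u .
\label{lower}
\end{equation}
Here $R_u$ is the image of $dt\,\nu(d\Delta)$, $0<t<T$, under $Y$, restricted to $(z^++\delta,\infty)$. On that half-line it has the integrable density
\begin{equation*}
R_u(x)=\frac{N(x-u)-N(z+(x-z)e^T-u)}{x-z}.
\end{equation*}
The right-hand side of (\ref{lower}) converges in $L^1$ to $\sum_u\mu(\{u\})R_u$. This sum increases to $-\Phi/F$ on $(z^+,\infty)$ as $T\to\infty$ and $\delta\to0$. Thus the negative part of $P_\varepsilon/\varepsilon+\Phi/F$ tends to zero in $L^1_{\rm loc}$. Testing (\ref{limit}) against nonnegative functions shows that the positive part does so too.

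\subsubsection{Strong convergence for positive jumps}
\label{sec:Pos}

Suppose that $\ell_-=0$ and $z_\varepsilon\to z\le0$. We show that (\ref{limit}) holds in $L^1_{\rm loc}$ on $(y,0)\cup(0,\infty)$.

Write $K=K_1+N\mathbf 1_{[1,\infty)}$. By (\ref{K}), convolution with $K_1$ is the forward generator of a subordinator with drift $D$ and L\'{e}vy density $N\mathbf 1_{(0,1)}$. Its resolvent is a convolution with a positive measure, which gives $s\|\rho\|_1\le\|s\rho-\varepsilon K_1*\rho\|_1$ for $s>0$ whenever $\rho$ and $K_1*\rho$ are integrable.

Let $I$ be a compact interval in $(y,0)\cup(0,\infty)$. There are constants $s>s_0>0$ such that $-s\le F_\varepsilon\le-s_0$ on $I$ for small $\varepsilon$. For $\rho$ supported in $I$ we have $\|(s+F_\varepsilon)\rho\|_1\le(s-s_0)\|\rho\|_1$, and hence
\begin{equation}
s_0\|\rho\|_1\le\|F_\varepsilon\rho+\varepsilon K_1*\rho\|_1 .
\label{coerc}
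\end{equation}
Take a smooth $\psi$ supported in $I$ and put $\rho_\varepsilon=\psi P_\varepsilon/\varepsilon$. Equation (\ref{Jeps}) gives
\begin{align*}
&F_\varepsilon\rho_\varepsilon+\varepsilon K_1*\rho_\varepsilon=-D\psi'P_\varepsilon\\
&\quad+\int du\,P_\varepsilon(u)\,[\psi(u)\mathbf 1_{x-u<1}-\psi(x)]\,N(x-u).
\end{align*}
The kernel is a bounded continuous function of $u$ with values in $L^1(dx)$, because $\int_0^1dx\,xN(x)<\infty$. Since $\mu(I)=0$, the right-hand side converges in $L^1$ to $-\psi\Phi$. For any smooth $\rho$ supported in $I$, inequality (\ref{coerc}) applied to $\rho_\varepsilon-\rho$ now yields
\begin{equation*}
s_0\limsup_{\varepsilon\to0}\|\rho_\varepsilon-\rho\|_1\le\|\psi\Phi+F\rho\|_1 .
\end{equation*}
Letting $\rho$ approach $-\psi\Phi/F$ in $L^1$ proves the claim.

\subsubsection{Limiting identity}

We pass to a subsequence along which all four densities in (\ref{BPeps}), divided by $\varepsilon$, converge almost everywhere in their common region of strong convergence. The products of the limiting forces on the two sides are equal and cancel. Let $\Phi_y$ and $\Phi_{y'}$ be the functions $\Phi$ that belong to $P^\varepsilon_{y,z_\varepsilon}$ and $P^\varepsilon_{y',z_\varepsilon}$. Using (i) for the other two densities, we obtain
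\begin{equation}
\Phi_{y'}(x)\,N(x-y)=c\,\Phi_y(x)\,N(x-y')
\label{key}
\end{equation}
almost everywhere in that region. The limit $c=\lim c_\varepsilon$ exists and is finite provided that $\Phi_y(x)N(x-y')\neq0$ on a subset of positive measure. This will be the case in both applications. Positive constant factors will be absorbed into $c$.

\subsection{Jumps of both signs}
\label{sec:Two}

Let $\ell_->0$. We use only parameters $y,y',z$ for which $N$ is continuous at $-y,-y',-z$, which excludes countably many values. Put $n_u(x)=N(x-u)/N(-u)$.

First choose $y<y'<0<z<\ell_-$ with $z-y<\ell_+$. By (\ref{balance}), $\Phi_y$ is a positive multiple of $n_y-n_z$, and similarly for $y'$. By Sect.~\ref{sec:Out}, equation (\ref{key}) becomes
\begin{equation}
n_y\,(n_{y'}-n_z)=c\,n_{y'}\,(n_y-n_z)
\label{two}
\end{equation}
for almost all $x>z$ and $x<y$. On $(z,y+\ell_+)$ we have $n_y,n_{y'}>0>n_z$, so $0<c<\infty$. If $\ell_+$ were finite, the left-hand side would vanish on $(y+\ell_+,y'+\ell_+)$ and the right-hand side would not. Hence $\ell_+=\infty$, and by reflection $\ell_-=\infty$.

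The function $M=1/N$ is now finite and nondecreasing on $\mathbb R\setminus\{0\}$. It has the sign of $x$, and $|M|\to\infty$ at both ends. Dividing (\ref{two}) by $n_yn_{y'}n_z$, we obtain the linear relation
\begin{equation}
\frac{M(x-y')}{M(-y')}=c\,\frac{M(x-y)}{M(-y)}+(1-c)\,\frac{M(x-z)}{M(-z)}.
\label{linear}
\end{equation}
Interchanging $y$ and $y'$ in (\ref{two}) only replaces $c$ by $1/c$. So (\ref{linear}) holds for all allowed $y,y'<0<z$, with $c=c(y,y',z)$, and for almost all $x>z$ and $x<\min(y,y')$.

Fix $y$ and $z$ and vary $y'$. By (\ref{linear}) and the continuity of translations in $L^1_{\rm loc}$, the functions $M(\cdot+t)$ with $t\ge0$ span a space of dimension at most two on $(z,\infty)$. Translations act on this space as a continuous matrix semigroup, whose generator is differentiation. Hence $M$ solves on $(z,\infty)$ a homogeneous linear differential equation of order at most two with constant real coefficients. Monotonicity of $M$ removes the exceptional null set. Since $z$ can be arbitrarily small, $M$ coincides on $(0,\infty)$ with an entire solution $\tilde M$ of this equation.

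To reach the negative axis, choose $y<y'$ with $M(-y)>M(-y')$. For $x<y$ we have $|M(x-y)|\le|M(x-y')|$, so (\ref{linear}) cannot hold there with $c=1$. For $x>z$, all three numerators in (\ref{linear}) are values of $\tilde M$. Continuing this identity analytically to $x=0$ gives
\begin{equation*}
1=c+(1-c)\,\tilde M(-z)/M(-z).
\end{equation*}
Therefore $M(-z)=\tilde M(-z)$ for all allowed $z$, and for every $z>0$ by monotonicity.

Thus $\tilde M$ has exactly one real zero, which is at the origin. The characteristic roots of its differential equation must be real, and $M(x)$ is a positive multiple of $e^{-ax}\sinh bx$ with $b>0$, or of $xe^{-ax}$. The growth of $|M|$ at both ends forces $|a|<b$ in the first case and $a=0$ in the second. The jumps are therefore those of a hyperbolic noise or of Cauchy noise.

\subsection{Jumps of one sign}
\label{sec:One}

Let $\ell_-=0$ and $-\ell_+<y<y'<0$. By (ii), a fixed well on the right absorbs all the probability, so we tune its depth. Choose a continuous $\psi$ with compact support in $(-\infty,0)$ and $\psi(y)=1$.

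For fixed $\varepsilon$, the integral $\int dx\,\psi P^\varepsilon_{y,z}$ is continuous in $z\in[-1,1]$. Indeed, these laws are tight, their weak limits are invariant for the limiting force by Gronwall's inequality, and invariant laws are unique. As $\varepsilon\to0$, the integral tends to one at $z=-1$ and to zero at $z=1$. For small $\varepsilon$ we can thus choose $z_\varepsilon$ at which it equals $1/2$.

By (i) and (ii), $z_\varepsilon\to0$ and $P^\varepsilon_{y,z_\varepsilon}\to(\delta_y+\delta_0)/2$. Along a subsequence, $P^\varepsilon_{y',z_\varepsilon}\to(1-s)\delta_{y'}+s\delta_0$ for some $s\in[0,1]$. By Sect.~\ref{sec:Pos}, equation (\ref{key}) becomes
\begin{align*}
&N(x-y)\,[(1-s)N(x-y')+sN(x)]\\
&\qquad=c\,N(x-y')\,[N(x-y)+N(x)]
\end{align*}
for almost all $x>y'$. On $(y',0)$ we have $N(x)=0$ while the other two values of $N$ are positive, so $c=1-s$. Hence
\begin{equation}
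s\,N(x-y)=(1-s)\,N(x-y')
\label{one}
\end{equation}
almost everywhere on $(0,\ell_+)$. Small values of $x$ show that $0<s<1$. A finite $\ell_+$ would then violate (\ref{one}) on $(y+\ell_+,y'+\ell_+)$, so $\ell_+=\infty$.

Now keep $d=y'-y$ fixed and let $y'\uparrow0$. By (\ref{one}) and the right continuity of $N$, the ratio $N(t+d)/N(t)$ is independent of $t>0$, for every $d>0$. Since $N$ is monotone and tends to zero, $N(t)=\lambda e^{-rt}$ with $\lambda,r>0$. The jumps are those of Poisson noise with exponential pulses.

\subsection{Gaussian component}
\label{sec:Gau}

The weak-noise limit has determined $N$ but not $D$. We finally show that $D>0$ leads to a contradiction. Adjust the drift so that $K=K_0-D\delta'$, where $K_0$ is the kernel of the hyperbolic, Cauchy or Poisson noise just found. Let $p,q\ge0$ be nonzero smooth functions with disjoint compact supports. Let $P_0,\dots,P_3$ be the densities for the forces $f_0=-x$, $f_1=f_0+p$, $f_2=f_0+q$ and $f_3=f_0+p+q$. With $\Phi_j=K_0*P_j$, the zero-current condition reads
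\begin{equation}
DP_j'=f_jP_j+\Phi_j .
\label{ODE}
\end{equation}
Convolution with $K_0$ preserves the local Sobolev regularity of integrable functions. Iterating (\ref{ODE}) therefore shows that $P_j$ and $\Phi_j$ are smooth. Differentiating the identity $P_0P_3=cP_1P_2$, we find
\begin{equation}
\Phi_0P_3+\Phi_3P_0=c\,(\Phi_1P_2+\Phi_2P_1).
\label{mixed}
\end{equation}
We claim that also
\begin{equation}
\Phi_0\Phi_3=c\,\Phi_1\Phi_2 .
\label{PhiPhi}
\end{equation}

For Poisson jumps we have $\Phi_j'=\lambda P_j-r\Phi_j$. By (\ref{mixed}), the bounded function $\Phi_0\Phi_3-c\Phi_1\Phi_2$ is a multiple of $e^{-2rx}$, so it vanishes.

For Cauchy jumps put $G_j(\zeta)=\pi^{-1}\int dx\,P_j(x)/(x-\zeta)$, with boundary values $iP_j-\Phi_j/\gamma$. For hyperbolic jumps define $G_j$ by (\ref{G}), with the boundary values (\ref{Plem}) for the kernel $K_0$. In both cases (\ref{mixed}) says that $\Xi=G_0G_3-cG_1G_2$ is real on the boundary. By reflection, $\Xi$ is entire in the first case and analytic on $\mathbb C\setminus\{0\}$ in the second.

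In the first case $|G_j(\zeta)|\le1/(\pi|\mathrm{Im}\,\zeta|)$. In the second,
\begin{equation*}
|G_j(Re^{i\theta})|\le\frac{G_j(-R)}{\sin(\theta/2)},\qquad0<\theta<2\pi .
\end{equation*}
Moreover $G_j(-R)=o(R^{-(b+a)/2b})$ both as $R\to0$ and as $R\to\infty$, because $e^{(b+a)x}G_j(-e^{2bx})$ is the convolution of $P_j$ with $(b/\pi)e^{ax}/\cosh bx$. We average the subharmonic function $|\Xi|^{1/4}$ over the disc of radius $|\zeta|/2$ about $\zeta$, on which the resulting angular singularity is integrable. This gives $\Xi=O(|\zeta|^{-2})$ at infinity in the first case, and $\Xi=o(|\zeta|^{-1-a/b})$ at both zero and infinity in the second. By Cauchy's estimates all Taylor or Laurent coefficients of $\Xi$ vanish. The real part of the boundary value of $\Xi$ now gives (\ref{PhiPhi}).

Define $W_j=\Phi_jP_0-\Phi_0P_j$. Expanding $cW_1W_2$ and using $P_0P_3=cP_1P_2$, (\ref{mixed}) and (\ref{PhiPhi}), we obtain
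\begin{equation}
W_1W_2\equiv0 .
\label{WW}
\end{equation}

For jumps of both signs, $P_0$ cannot vanish on an interval. Otherwise $\Phi_0$ would vanish there by (\ref{ODE}), and $G_0$ would vanish identically. By (\ref{WW}) there is thus an interval outside the supports of $p$ and $q$ on which $P_0>0$ and, say, $W_1=0$. On this interval (\ref{ODE}) gives $D(P_1'P_0-P_0'P_1)=W_1=0$. So $P_1=CP_0$ and $\Phi_1=C\Phi_0$ there for a constant $C$. Then $G_1-CG_0$ vanishes on a boundary interval, and hence identically. By normalization $P_1=P_0$, and (\ref{ODE}) gives $pP_0\equiv0$, a contradiction.

For Poisson jumps, $\Phi_j\ge0$ and (\ref{ODE}) show that the function $P_j(x)\exp(-D^{-1}\int_0^xdy\,f_j(y))$ is nondecreasing. Hence $P_j$ and $\Phi_j$ are $O(e^{-x^2/2D})$ as $x\to-\infty$. They are also strictly positive: at a zero of $P_j$ the function $\Phi_j$ would vanish too, and the pair solves a homogeneous linear differential system. Direct differentiation gives
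\begin{equation*}
\big(e^{x^2/2D+rx}\,W_1\big)'=-D^{-1}e^{x^2/2D+rx}\,p\,\Phi_0P_1 .
\end{equation*}
The expression in parentheses tends to zero at $-\infty$, so $W_1<0$ to the right of the support of $p$. In the same way $W_2<0$ to the right of the support of $q$. This contradicts (\ref{WW}). Hence $D=0$ in all cases.

This completes the classification. \emph{An additive noise satisfying (\ref{logmom}) has the Boltzmann property if and only if, up to a constant drift, $\phi_k$ is one of}
\begin{gather}
-Dk^2,\qquad\lambda\Big(\frac r{r\pm ik}-1\Big),\qquad-\gamma|k|,\nonumber\\
-\gamma k\tanh\frac{\pi(k+ia)}{2b},
\label{list}
\end{gather}
\emph{where $D,\lambda,r,\gamma>0$ and $|a|<b$.}

\section{Conclusions}
\label{sec:Concl}

We have solved the stationary generalized Fokker-Planck equation in an arbitrary potential for additive hyperbolic noise and for multiplicative Cauchy noise. The densities (\ref{Phyp}) and (\ref{PCau}) require a single quadrature apart from normalization, need no smoothness of the force, and come with exact existence criteria. For polynomial potentials the quadrature can be carried out, with the results (\ref{polyC}) and (\ref{polyH}).

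We have also proved that (\ref{list}) is the complete list of noises for which separate parts of the force contribute independent factors to the stationary density. In particular, this structure is absent for every stable noise of index different from $1$ and $2$, for Poisson noise with two-sided exponential pulses, and for every sum of a Gaussian noise and a jump noise. The classification does not exclude exact solutions of a different structure for those noises. Our results concern stationary states, and we have not obtained the time-dependent solutions for general potentials.

\end{document}
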